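\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Po}{\mathrm{Poly}}
\newcommand{\CP}{\mathbb C\mathrm P}

\title{\bf The diffeomorphism type of spaces of resultants with bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\K=\R$ or $\C$, let $\Po^{d,m}_n(\K)$ be the space of $m$-tuples of monic polynomials of degree $d$ over $\K$ which have no common complex root of multiplicity $\geq n$. Farb and Wolfson asked whether $\Po^{kn,m}_n$ is isomorphic to $\Po^{k,mn}_1$, the space of based rational curves of degree $k$ in projective space. For algebraic varieties the answer is known to be negative. We prove that, whenever $mn\geq 3$, the two spaces are diffeomorphic, and even Nash diffeomorphic, over both $\C$ and $\R$. Previously only a homotopy equivalence was known over $\C$, and only a stable homotopy equivalence over $\R$. This answers a question of Kozlowski and Yamaguchi and classifies all the spaces $\Po^{d,m}_n(\K)$ with $mn\geq3$ up to diffeomorphism.
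\end{abstract}

\section{Introduction}

\paragraph{Polynomials, rational maps and the motivation.}
This paper concerns a coincidence between two classical families of spaces. Arnold \cite{Ar1} studied the monic complex polynomials of degree $d$ whose roots all have multiplicity less than $n$. Segal \cite{Se} studied the based rational maps $\CP^1\to\CP^{n-1}$ of degree $k$. For $d=kn$ the two spaces have the same dimension. Cohen, Cohen, Mann and Milgram \cite{CCMM} and Vassiliev \cite{Va} found that they also have the same stable homotopy type.

Farb and Wolfson \cite{FW} placed both families in a single family of varieties $\Po^{d,m}_n$, in which Arnold's spaces have $m=1$ and Segal's have $n=1$. They showed that
\begin{equation}\label{eq:pair}
\Po^{kn,m}_n\qquad\mbox{and}\qquad\Po^{k,mn}_1
\end{equation}
have the same point counts over finite fields and the same \'etale cohomology, and they asked whether these varieties are isomorphic. Spink and Tseng \cite{ST} proved that in general they are not.

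This leaves open whether the underlying manifolds are the same. Kozlowski and Yamaguchi \cite[\S1]{KY2} point out that an isomorphism would have made the spaces (\ref{eq:pair}) homeomorphic over both $\C$ and $\R$. In the real case, with $m=1$, they ask whether the spaces are homeomorphic, or at least homotopy equivalent. For $mn\geq3$, the best results so far are a homotopy equivalence over $\C$ (\cite{GKY}, \cite{KY1}, building on \cite{CS}) and a stable homotopy equivalence over $\R$ \cite{KY3}. We shall show that in both cases the spaces are diffeomorphic.

\paragraph{Definitions and notations.}
Throughout, $\K=\R$ or $\C$, and for positive integers $d,m,n$ we write
$$
\delta=\dim_\R\K,\qquad N=mn,\qquad k=\lfloor d/n\rfloor .
$$
The coordinates of $\C^N$ are indexed by the pairs $(l,i)$ with $1\leq l\leq m$ and $0\leq i<n$. Let $e\in\C^N$ have entries $1$ for $i=0$ and $0$ otherwise. We write $[v]=v/|v|$, and $\langle\ ,\ \rangle$ is the real inner product of $\C^N=\R^{2N}$. A {\it Nash diffeomorphism} is a real analytic diffeomorphism with semi-algebraic graph.

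\begin{definition}
(i) Let $\mathrm P^d(\K)$ be the space of monic polynomials of degree $d$ in $\K[z]$. Then $\Po^{d,m}_n(\K)\subset\mathrm P^d(\K)^m$ consists of the tuples $f=(f_1,\dots,f_m)$ such that no polynomial $(z-\zeta)^n$ with $\zeta\in\C$ divides every $f_l$.

(ii) Let $\overline\C$ be the closed disc obtained by adding to $\C$ the circle of directions. Let $\Omega_d(\C)$ be the space of maps $\overline\C\to S^{2N-1}$ which take the value $w^d[e]$ at infinity in the direction $w$. Let $\Omega_d(\R)$ be the subspace of maps commuting with conjugation. Then (cf.\ \cite{KY3})
$$
\Omega_d(\C)\simeq\Omega^2S^{2N-1},\qquad\Omega_d(\R)\simeq\Omega^2S^{2N-1}\times\Omega S^{N-1}\qquad(N\geq3).
$$
The {\it jet map} $\Po^{d,m}_n(\K)\to\Omega_d(\K)$ sends $f$ to the map $z\mapsto[(f_l^{(i)}(z))_{l,i}]$.

(iii) The {\it stabilization map} $\Po^{d,m}_n(\K)\to\Po^{d+1,m}_n(\K)$ adds a real root to each $f_l$. The new roots are distinct and lie to the right of all the old ones.
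\end{definition}

\paragraph{Related known results.}
We shall use the following facts, which are due in this generality to Kozlowski and Yamaguchi and extend results of \cite{Se}, \cite{CCMM} and \cite{Va}. Put
$$
D(k)=(\delta(N-1)-1)(k+1)-1 .
$$

\begin{theorem}[\cite{KY1}, \cite{KY3}]\label{thm:known}
Let $N\geq3$ and $d\geq n$.

{\rm(i)} If $(\K,N)\neq(\R,3)$, then $\Po^{d,m}_n(\K)$ is simply connected and the jet map is an isomorphism on homotopy groups in degrees $\leq D(k)$. If $(\K,N)=(\R,3)$, it is an isomorphism on $\pi_1\cong\Z$ and on integral homology in degrees $\leq D(k)=k$.

{\rm(ii)} The stable homotopy type of $\Po^{d,m}_n(\K)$ depends only on $\K$, $N$ and $k$. The rank of its mod $2$ homology increases strictly with $k$.

{\rm(iii)} On homology with field coefficients, the stabilization maps are injective, and they are bijective when $k$ does not change. Hence the jet map is injective on such homology.\footnote{The explicit stable splittings behind (ii) show that the Vassiliev spectral sequences of these papers collapse. On their $E^1$-terms, stabilization is the inclusion of a direct summand. This gives the injectivity.}\qed
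\end{theorem}

\paragraph{The main results.}

\begin{theorem}\label{thm:main}
Let $\K=\R$ or $\C$, let $mn\geq3$, and put $k=\lfloor d/n\rfloor$. Then there is a Nash diffeomorphism
$$
\Po^{d,m}_n(\K)\cong\Po^{k,mn}_1(\K)\times\K^{m(d-kn)} .
$$
\end{theorem}

The case $m=1$, $d=kn$ answers the question of \cite{KY2}.

\begin{corollary}
Let $n\geq3$. The space of monic polynomials of degree $kn$ over $\K$ without complex roots of multiplicity $\geq n$ is Nash diffeomorphic to the space of based rational maps $\mathbb P^1\to\mathbb P^{n-1}$ of degree $k$ defined over $\K$.\qed
\end{corollary}

\begin{corollary}\label{cor:class}
Fix $\K$. The spaces $\Po^{d,m}_n(\K)$ with $mn\geq3$ and $d\geq n$ are classified up to homotopy equivalence by the pair $(mn,\lfloor d/n\rfloor)$. They are classified up to homeomorphism, diffeomorphism or Nash diffeomorphism by the triple $(mn,\lfloor d/n\rfloor,dm)$.
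\end{corollary}

\begin{remark}
The condition $mn\geq3$ cannot be dropped. For $k\geq3$, a component of $\Po^{2k,1}_2(\K)$ has a non-abelian braid group as its fundamental group, while every component of $\Po^{k,2}_1(\K)$ has abelian fundamental group \cite{Se}.\qed
\end{remark}

The idea of the proof is as follows. Approximate roots identify the affine spaces containing the two spaces (\ref{eq:pair}). It then suffices to push a large compact part of $\Po^{k,N}_1(\K)$ off the other discriminant by an ambient diffeomorphism, in the correct homotopy class. Its dimension is far too large for general position. However, after a rescaling, each of its points breaks up into clusters of a special form, and the clusters of degree $j$ form a manifold of dimension only about $\delta(j+N)$. We move these manifolds one at a time, and add up the resulting vector fields over all the clusters of a polynomial. The proof does not use the known homotopy equivalence over $\C$.

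In \S\ref{sec:split} we introduce the coordinates and describe how polynomials break up into clusters. In \S\ref{sec:local} we construct diffeomorphisms which act cluster by cluster, and in \S\ref{sec:disj} we give the disjunction lemma which moves a single cluster. The case $(\K,N)=(\R,3)$ needs some twisted homology groups, which are computed in \S\ref{sec:twisted}. The key result (Theorem \ref{thm:embed}) is obtained in \S\ref{sec:embed}, and the main results are deduced from it in \S\ref{sec:proofs}.

\section{Approximate roots and splitting sequences}\label{sec:split}

Until the end of \S\ref{sec:embed} we fix $k\geq1$, $n\geq2$ and $N=mn\geq3$. We treat the two fields together, because the real construction uses the complex one. Let $B$ and $S$ denote the unit spheres of $\K$ and $\K^{N-1}$.

\begin{definition}
(i) For $1\leq j\leq k$, let $E_j(\K)$ be the space of pairs $x=(P,q)$, where $P\in\K[z]$ has degree exactly $j$, and $q=(q_{l,i})$ is an $(N-1)$-tuple of polynomials in $\K[z]$ of degree $<j$, indexed by the pairs $(l,i)\neq(1,n-1)$. We call $q$ the {\it label} of $x$. The {\it leading coefficient} of $x$ is that of $P$. Set $q_{1,n-1}=0$ and
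$$
F(x)=(f_1,\dots,f_m),\qquad f_l=P^n+\sum_{i=0}^{n-1}q_{l,i}P^i .
$$

(ii) Let $X_j(\K)\subset E_j(\K)$ consist of the pairs $(p,q)$ such that $p$ is monic and $q\neq0$ at every root of $p$. The map $(p,q)\mapsto(p,(p+q_{l,i}))$ identifies it with $\Po^{j,N}_1(\K)$. Up to a linear change of coordinates, its jet map is $(p,q)\mapsto[(p(\cdot),q(\cdot))]$.

(iii) A {\it frame} is a map $g(z)=sz+\zeta$ with $s>0$ and $\zeta\in\C$. The frames with $\zeta\in\K$ form a group $G(\K)$, which acts on $E_j(\K)$ by $x\mapsto x\circ g$. Each orbit contains exactly one point of the {\it slice}
$$
E^0_j(\K)=\{(P,q):P=uz^j+a_2z^{j-2}+\dots+a_j,\ u\in B\}=B\times\K^{Nj-1}.
$$
A {\it core point} of $E_j(\K)$ is a point whose label is a constant vector in $S$. The core points in the slice form the closed submanifold $Z_j(\K)=B\times\K^{j-1}\times S$.

(iv) For a non-constant polynomial $P$ of degree $\leq k$, put
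$$
\sigma_P(z)=\Big(\sum_{i=1}^k|P^{(i)}(z)|^{2\cdot k!/i}\Big)^{1/(2\cdot k!)} .
$$
This is positive and smooth in $(P,z)$, and $\sigma_{P\circ g}=s\cdot\sigma_P\circ g$. The {\it normalized jet} of $x$ is
$$
J(x,z)=\big(\sigma_P(z)^{-i}f_l^{(i)}(z)\big)_{l,i}\in\C^N .
$$
It satisfies $J(x\circ g,z)=J(x,g(z))$, and it vanishes exactly at the common roots of $F(x)$ of multiplicity $\geq n$.
\end{definition}

\begin{lemma}\label{lem:root}
For $\lambda\in\K^*$, the map $x\mapsto\lambda^{-n}F(x)$ is a polynomial isomorphism from the set of $x\in E_j(\K)$ with leading coefficient $\lambda$ onto $\mathrm P^{nj}(\K)^m$.
\end{lemma}
\begin{proof}
The condition $\deg(f_1-P^n)<(n-1)j$ determines the coefficients of $P$ successively, as polynomials in those of $f_1$. (Thus $P$ is the approximate $n$-th root of \cite{AM}.) The $q_{l,i}$ are then the digits of $f_l-P^n$ in base $P$.
\end{proof}

Taking $j=1$, we see that
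\begin{equation}\label{eq:Gamma}
\Gamma(w,v)=\Big(\frac{\partial^i}{\partial w^i}\Big(w^n+\sum_{a}v_{l,a}w^{a}\Big)\Big)_{l,i},\qquad(w,v)\in\C\times\C^{N-1},
\end{equation}
is a polynomial automorphism of $\C^N$. It has real coefficients and fixes $0$.

The next notion is an elementary instance of the bubble decompositions used in analysis (cf.\ \cite{Li}).

\begin{definition}
(i) A sequence $x_\nu=(P_\nu,q_\nu)$ in $E_j(\C)$ {\it splits} into the {\it pieces} $x^a=(P^a,q^a)\in E_{j_a}(\C)$, with frames $g^a_\nu(z)=s^a_\nu z+\zeta^a_\nu$, if
$$
\sum_aj_a=j,\qquad x_\nu\circ g^a_\nu\to x^a\ \mbox{ coefficientwise},\qquad|\zeta^a_\nu-\zeta^b_\nu|/s^a_\nu\to\infty\ \mbox{ for all }a\neq b .
$$
A sequence $z_\nu\in\C$ is then called {\it remote} if $(g^a_\nu)^{-1}(z_\nu)\to\infty$ for every $a$.

(ii) For a sequence in $E_j(\R)$ we require in addition that each frame is real or belongs to a conjugate pair. The piece of a real frame is regarded as a point of $E_{j_a}(\R)$. Of a conjugate pair we keep only the piece in the upper half-plane, and regard it as a point of $E_{j_a}(\C)$.
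\end{definition}

We order our spaces as follows:
\begin{equation}\label{eq:order}
E_1(\C),\ \dots,\ E_k(\C),\ E_1(\R),\ \dots,\ E_k(\R).
\end{equation}
A sequence which splits with one frame converges modulo $G(\K)$. If there are several frames, all the pieces lie in earlier spaces.

\begin{lemma}\label{lem:split}
{\rm(i)} Every sequence $(P_\nu,0)$ in $E_j(\K)$ has a splitting subsequence.

{\rm(ii)} Suppose that $x_\nu$ splits. Then $z_\nu$ is remote if and only if $P_\nu(z_\nu)\to\infty$, and in this case
$$
q_\nu(z_\nu)/P_\nu(z_\nu)\to0,\qquad J(x_\nu,z_\nu)/P_\nu(z_\nu)^n\to e .
$$
\end{lemma}
\begin{proof}
(i) Number the roots of $P_\nu$. To a root $\zeta$ attach the frame $g$ with centre $\zeta$ and $s=1/\sigma_{P_\nu}(\zeta)$. Along a subsequence, each $P_\nu\circ g$ converges to a non-constant polynomial, and each ratio $|\zeta-\zeta'|/s$ converges in $[0,\infty]$. If such a ratio has a finite limit, then $s/s'=\sigma_{P_\nu\circ g}(g^{-1}(\zeta'))$ has a finite positive limit. Hence finiteness of the limit is an equivalence relation on the roots. By Hurwitz's theorem, the size of a class is the degree of its limit polynomial. Now choose one frame from each class. In the real case conjugation permutes the classes, and for an invariant class we may replace $\zeta$ by its real part.

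(ii) For bounded $w$, all $j$ solutions of $P_\nu(z)=w$ stay bounded in the frames, again by Hurwitz's theorem. This gives the first assertion. The function $q_\nu/P_\nu$ is the sum of its principal parts. Those of the $a$-th group of roots, read in the $a$-th frame, converge to $q^a/P^a$, which vanishes at infinity. This gives the first limit.

Finally, let $g_\nu(z)=z_\nu+z/\sigma_{P_\nu}(z_\nu)$. The polynomials $P_\nu\circ g_\nu-P_\nu(z_\nu)$ are bounded, so $g_\nu$ takes bounded sequences to remote ones. Hence $f_l\circ g_\nu/P_\nu(z_\nu)^n\to1$ locally uniformly. Differentiating at $0$ gives the second limit.
\end{proof}

\begin{remark}\label{rem:chart}
A splitting sequence carries natural charts. Let $y=(y^a)$, where $y^a=(P^a_y,q^a_y)$ has the same degree and leading coefficient as $x^a$. Define $\iota_\nu(y)=(P,q)$ as follows. The polynomial $P$ has the leading coefficient of $P_\nu$, its roots are the images under the $g^a_\nu$ of the roots of the $P^a_y$, and
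$$
q/P=\sum_a(q^a_y/P^a_y)\circ(g^a_\nu)^{-1}.
$$
In the real case the conjugate terms are included. On any bounded open set of tuples $y$, and for large $\nu$, the map $\iota_\nu$ is an open embedding into a level set of the leading coefficient.

We have $x_\nu=\iota_\nu(y_\nu)$ with $y_\nu\to(x^a)$. Conversely, if $y_\nu\to y$, then $\iota_\nu(y_\nu)$ splits into the $y^a$ with the same frames. Indeed, moving a root by $O(s^b_\nu)$ in the $b$-th frame multiplies $P$ by a function which tends to $1$ in every other frame. This function also tends to $1$ along remote sequences.\qed
\end{remark}

\section{Cluster diffeomorphisms}\label{sec:local}

\begin{definition}\label{def:local}
(i) A {\it cluster diffeomorphism} $\Phi$ consists of a $G(\K)$-equivariant diffeomorphism of each space $E_j(\K)$ in (\ref{eq:order}), preserving leading coefficients, with the following property. Whenever $x_\nu$ splits into the $x^a$, the sequence $\Phi(x_\nu)$ splits into the $\Phi(x^a)$ with the same frames.

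(ii) A {\it cluster gauge} $A$ consists of continuous maps $E_j(\K)\times\C\to SO(2N)$ with the following properties.
\begin{enumerate}
\item[(a)] $A(x\circ g,z)=A(x,g(z))$ for $g\in G(\K)$, and $A(x,\bar z)\bar v=\overline{A(x,z)v}$ if $\K=\R$.
\item[(b)] If $x_\nu$ splits into the $x^a$, then $A(x_\nu,g^a_\nu(z))\to A(x^a,z)$ locally uniformly in $z$. If moreover $z_\nu$ is remote, then $A(x_\nu,z_\nu)=1$ for large $\nu$.
\item[(c)] $A$ is homotopic to $1$ through maps which satisfy (a) and equal $1$ for large $|z|$, locally uniformly in $x$ and uniformly in time.
\end{enumerate}
\end{definition}

Cluster diffeomorphisms can be composed, and cluster gauges can be multiplied pointwise. Our first example will be used to remove a mod $2$ obstruction.

\begin{lemma}\label{lem:twist}
There is a cluster diffeomorphism which acts on the points $(uz,v)$ of $E^0_1(\K)$ by replacing $v_{1,0}$ with $u\,\overline{v_{1,0}}$.
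\end{lemma}
\begin{proof}
Let $\beta\geq0$ be a smooth radial function on $\C$ with compact support and integral $1$. For $\deg r<\deg P$, put
$$
(\mathcal T_Pr)(z)=\int_\C\frac{P(z)-P(\xi)}{z-\xi}\ \overline{r(\xi)}\ \beta(P(\xi))\,\sigma_P(\xi)\,d^2\xi .
$$
This is again a polynomial of degree $<\deg P$. Integration over a large circle gives
$$
\frac1{2\pi\sqrt{-1}}\oint\frac{r\cdot\mathcal T_Pr}{P}\,dz=\int_\C|r(\xi)|^2\beta(P(\xi))\,\sigma_P(\xi)\,d^2\xi .
$$
So $\mathcal T_P$ is an antilinear automorphism, and it depends smoothly on $P$. Let $\Phi$ replace $q_{1,0}$ by $\mathcal T_Pq_{1,0}$. A change of variables shows that $\Phi$ commutes with frames and with conjugation.

Suppose that $x_\nu$ splits. By Lemma \ref{lem:split}(ii), the support of the integrand stays bounded in the frames. Read the result in the $a$-th frame. The $a$-th part of the integral converges to $\mathcal T_{P^a}q^a_{1,0}$, and for $b\neq a$ the $b$-th part is $O(s^b_\nu/|\zeta^a_\nu-\zeta^b_\nu|)$. Hence $\Phi$ is a cluster diffeomorphism. For $P=uz$ we have $\sigma_P=1$ and $\mathcal T_Pr=u\bar r$.
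\end{proof}

The next lemma says that a compactly supported change in one degree can be propagated to all higher degrees.

\begin{lemma}\label{lem:extend}
Let $E=E_j(\K)$, with slice $E^0$.

{\rm(i)} Let $\varphi_t$ be a compactly supported isotopy of $E^0$ which preserves $u\in B$, with $\varphi_0=\mathrm{id}$. Then some cluster diffeomorphism equals $\varphi_1$ on $E^0$ and is the identity on all spaces earlier than $E$.

{\rm(ii)} Let $\alpha_t:E^0\times\C\to SO(2N)$ be a compactly supported homotopy with $\alpha_0=1$, compatible with conjugation if $\K=\R$. Then some cluster gauge equals $\alpha_1$ on $E^0\times\C$ and equals $1$ on all spaces earlier than $E$.
\end{lemma}
\begin{proof}
Extend $\varphi_t$ and $\alpha_t$ equivariantly to $E$, and let $\eta_t$ be the vector field generating $\varphi_t$. Choose $r$ such that, on the supports in $E^0$ and $E^0\times\C$, the roots of $P$ and the point $z$ have modulus less than $r$.

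{\it Isolated factors.}
Let $x=(P,q)$ be a point of any space $E_{j'}(\K')$. Consider a factorization $P=pU$ in $\C[z]$, where $p$ is monic of degree $j$ and $U$ does not vanish at the centroid $\zeta$ of the roots of $p$. Let $g(z)=|U(\zeta)|^{-1/j}z+\zeta$ and $V=U\circ g/U(\zeta)$. We call $p$ {\it isolated} if
$$
\mbox{the roots of $p$ lie in }\Delta_p=g(\{|z|\leq r\}),\qquad|V-1|\leq\tfrac12\ \mbox{ on }\{|z|\leq3r\}.
$$
In this case $p$ and $U$ are coprime. Let $R_p$ be the sum of the principal parts of $q/P$ at the roots of $p$, and put
$$
x_p=\big(U(\zeta)p,\ U(\zeta)pR_p\big)\in E_j(\C).
$$
Then $x_p\circ g$ lies in the slice. Fix a smooth function $\chi$ with values in $[0,1]$ on the polynomials of degree $\leq k$. We take it equal to $1$ near $V=1$, and supported where the above inequality for $V$ is strict. Put $\chi_p=\chi(V)$. We need two observations.
\begin{enumerate}
\item[(1)] Distinct isolated factors have disjoint discs. Indeed, suppose that $\Delta_p$ meets a disc $\Delta_{p'}$ which is not larger. Then $U$ has no root in $\Delta_{p'}$, so $p'=p$. In particular, if $x$ is real, then either $p$ is real or $\Delta_p$ misses $\R$.
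\item[(2)] Suppose that $x_\nu$ splits and $p_\nu$ is an isolated factor of $P_\nu$, with frame $g_\nu$. Along a subsequence $P_\nu\circ g_\nu$ converges to a non-constant polynomial. By Lemma \ref{lem:split}(ii) and the transformation rule for $\sigma$, we may assume that $(g^a_\nu)^{-1}g_\nu$ converges to a frame for some $a$. So, read in the $a$-th frame, $p_\nu$ converges to an isolated factor of $P^a$, and $x_{p_\nu}$ and $\chi_{p_\nu}$ converge accordingly. Conversely, each coprime factorization of $P^a$ is the limit of a unique factorization of $P_\nu$ for large $\nu$.
\end{enumerate}

We now say which isolated factors are {\it used}. If $\K=\K'=\C$, all are used. If $\K=\K'=\R$, the real ones are used. If $\K=\C$ and $\K'=\R$, we use those in the upper half-plane, and each operation is accompanied by the conjugate operation on $\bar p$. If $\K=\R$ and $\K'=\C$, none is used. By (1), this choice is compatible with the limits in (2).

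{\it Proof of} (i).
For each used factor, let $(p,R_p)$ move with the velocity prescribed by $\chi_p\eta_t(x_p)$, while $U$ and the other principal parts stay fixed. Let $\hat\eta_t(x)$ be the sum of these tangent vectors. Coprime factorizations depend smoothly on $P$. Applied to convergent sequences, (2) shows that the supports of the summands are proper over $E_{j'}(\K')$. Hence $\hat\eta_t$ is smooth. It is $G(\K')$-invariant and preserves leading coefficients. It equals $\eta_t$ on $E$ and vanishes on the earlier spaces.

This field is complete. Indeed, there is a constant $C$ such that $|\dot P|\leq C(1+|P|)$ on $\C$, and such that the time derivative of $q/P$ is at most $C$ wherever $|P|\geq C$. To see this, read each summand in its own frame, inside and outside $\{|z|\leq2r\}$. The first estimate keeps $P$ bounded along a trajectory. Since the leading coefficient is constant, $|P|\geq C$ on a fixed large circle for all $t\in[0,1]$. The second estimate then keeps $q$ bounded.

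Let $\Phi$ be the time-one map, and suppose that $x_\nu$ splits. By (2), in the charts $\iota_\nu$ of Remark \ref{rem:chart} the field $\hat\eta_t$ converges uniformly on compact sets to the product of the fields $\hat\eta_t$ on the spaces of the pieces. The limit field is smooth and complete, so the trajectories converge. Thus $\Phi(x_\nu)$ splits into the $\Phi(x^a)$.

{\it Proof of} (ii).
Put $A(x,z)=\alpha_{\chi_p}(x_p,z)$ if $z\in\Delta_p$ for a used factor $p$. Extend this by conjugation where required, and by $1$ elsewhere. By (1) and (2), $A$ is well defined and continuous, and satisfies (a) and (b). Replacing $\chi_p$ by $t\chi_p$ gives (c).
\end{proof}

\section{Disjunction}\label{sec:disj}

We need the following form of the disjunction theorem of Hatcher and Quinn \cite{HQ}. We include the general position argument, because our set $\Sigma$ is singular and may have codimension $2$.

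\begin{lemma}\label{lem:disj}
Let $B$ be a closed manifold of dimension $b$, and let $M\subset\R^\mu$ be a properly embedded submanifold of dimension $\kappa\geq1$. Put $Z=B\times M$. Let $\Sigma\subset B\times\R^\mu$ be a closed set which is a finite union of submanifolds of codimension $\geq c$. Assume that
\begin{equation}\label{eq:range}
c\geq2,\qquad b+2\kappa+3\leq\mu+c .
\end{equation}
Let $\psi:Z\to(B\times\R^\mu)\setminus\Sigma$ be a map over $B$ which is the inclusion outside a compact set. Then there is a compactly supported isotopy $\varphi_t$ of $B\times\R^\mu$ over $B$ such that $\varphi_1|Z$ misses $\Sigma$ and is homotopic to $\psi$, over $B$ and with compact support, in the complement of $\Sigma$.
\end{lemma}
\begin{proof}
After a small isotopy we may assume that $Z$ is transverse to the submanifolds which make up $\Sigma$. Let $\Psi:Z\times[0,1]\to B\times\R^\mu$ be the linear homotopy from the inclusion to $\psi$. Over a neighbourhood of its support, perturb it slightly, keeping $\Psi_0$ fixed, so that it is smooth and generic in the sense of multijet transversality.

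Let $K\subset Z$ be the compact set of points whose track meets $\Sigma$. It is the projection of $\Psi^{-1}(\Sigma)$. Hence $K\times[0,1]$ is parametrized by manifolds of dimension at most $w=b+\kappa+2-c$. By (\ref{eq:range}), $w<\mu-\kappa$ and $2w<\mu+b$. We count dimensions three times.
\begin{enumerate}
\item[(a)] The rank of $d\Psi$ drops in codimension $\mu-\kappa$. So $\Psi$ is an immersion at the points of $K\times[0,1]$.
\item[(b)] The submanifold $Z$ has codimension $\mu-\kappa$. So it misses $\Psi(K\times(0,1])$.
\item[(c)] The double points of $\Psi$ on $K\times(0,1]$ have expected dimension $2w-\mu-b<0$. The conditions counted here fail to be independent only if both points lie on one track, or if the double point lies in $\Sigma$. These cases have dimensions at most $w+1-\mu$ and $b+2\kappa+2-\mu-c$, which are also negative.
\end{enumerate}
By compactness, $K$ has a neighbourhood $O$ such that $\Psi$ embeds $O\times[0,1]$, and the image meets $Z$ only in $O$. Let $\ell:Z\to[0,1]$ be smooth, compactly supported in $O$, and equal to $1$ on $K$. Then $x\mapsto\Psi(x,t\ell(x))$ is an isotopy over $B$, and it extends to an ambient one. The paths $\Psi(x,t)$, $\ell(x)\leq t\leq1$, miss $\Sigma$ and give the required homotopy.
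\end{proof}

\section{The Vassiliev spectral sequence with twisted coefficients}\label{sec:twisted}

This section is needed only for $(\K,m,n)=(\R,1,3)$. Put $Y^d=\Po^{d,1}_3(\R)$. Let $Q^d\supset Y^d$ be the space of monic real polynomials of degree $d$ without {\it real} roots of multiplicity $\geq3$. The difference $Q^d\setminus Y^d$ has codimension $4$, so for $d\geq3$ both spaces have fundamental group $\Z$.

Let $\LL$ denote the local system of rank one over a field $\F$ with monodromy $t\neq1$. (For $d<3$ it is trivial.) We shall use the following criterion.
\begin{enumerate}
\item[$(\dagger)$] Let a map of spaces of finite type be an isomorphism on $\pi_1\cong\Z$. Then it is $i$-connected if its relative homology vanishes in degrees $\leq i$ with coefficients in every field and in every such $\LL$.
\end{enumerate}
Indeed, the first non-zero relative homology module over $\Lambda=\Z[t,t^{-1}]$ is finitely generated, so it stays non-zero over some residue field. Now apply the Hurewicz theorem to the universal covers.

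Placing roots in disjoint regions defines open embeddings
$$
Q^d\times Q^{d'}\to Q^{d+d'},\qquad Q^d\times\mathrm P^{d'}(\C)\to Q^{d+2d'},
$$
which we call {\it products}. The first uses the left and right half-planes. The second uses the regions $|\mathrm{Im}\,z|<1$ and $\mathrm{Im}\,z>1$, and adds the conjugate roots.

\begin{lemma}\label{lem:Q}
Let $k=\lfloor d/3\rfloor$. If $k$ is odd, then $H_*(Q^d;\LL)=0$. If $k$ is even, it has rank one and lies in degree $k$. It is then spanned by the stabilization of the $(k/2)$-th power of a generator of $H_2(Q^6;\LL)$. Moreover $H_2(Q^6;\Lambda)\cong\Lambda$, and a generator specializes to generators of $H_2(Q^6;\Z)$ and $H_2(Q^6;\LL)$.
\end{lemma}
\begin{proof}
Following Arnold \cite{Ar2}, decompose $Q^d$ into open cells according to the word, in the letters $1$ and $2$, formed by the multiplicities of the real roots. Let $R^d\subset Q^d$ be the closed set where all roots are real. The cells of $Q^d\setminus R^d$ correspond to those of $Q^{d-2}$, and the product $Q^{d-2}\times\C\to Q^d\setminus R^d$ is an isomorphism on the compactly supported cohomology of each cell. So it is a homology equivalence for all local coefficients, and $H_*(Q^d,Q^{d-2})\cong H^{d-*}_c(R^d)$.

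In terms of the ordered roots $R^d$ is convex, so local systems are trivial on it. The cellular cochains of all the $R^d$ form the free algebra on $x,y$, corresponding to the letters $1,2$, with differential $y\mapsto x^2$. This is the cobar complex of the truncated polynomial algebra of height $3$. Its homology has the basis $\beta^i$, $x\beta^i$ $(i\geq0)$, where $\beta=xy-yx$. These classes lie in $H_i(Q^d,Q^{d-2})$ for $d=3i$ and $d=3i+1$ respectively.

Thus the homology of $Q^d$ is computed by a complex with one generator in each degree $0,\dots,k$, and $Q^d\to Q^{d+6}$ is injective on homology below degree $k$. But this map factors up to homotopy through $Q^d\times Q^3$, and $Q^3\simeq S^1$ has no twisted homology. Hence $H_*(Q^d;\LL)$ lies in degree $k$, and its rank is given by the Euler characteristic.

The space $Q^4$ is homotopy equivalent to a sphere $S^2$ minus two points. Hence $H_2(Q^6)\cong H_2(Q^6,Q^4)$, generated by $\beta^2$, for each of our coefficient systems. The $(k/2)$-th power of the generator maps to $\beta^k\neq0$. Finally, the composite $Q^{3k}\to Q^{3k+1}\to Q^{3k+2}$ is a homology equivalence, so this class survives stabilization.
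\end{proof}

Let $C_j$ be the space of $j$-element subsets of the open upper half-plane, and put $W_j=H_{*-3j}(C_j;\F^{\mathrm{sign}})$. In particular $W_0=\F$.

\begin{lemma}\label{lem:Y}
Let $k=\lfloor d/3\rfloor\geq1$.

{\rm(i)} The jet map $Y^d\to\Omega_d(\R)$ is $k$-connected.

{\rm(ii)} If $k$ is odd, then $H_*(Y^d;\LL)=0$ and $H_*(X_k(\R);\LL)=0$.

{\rm(iii)} If $k$ is even, then
$$
\dim H_*(X_k(\R);\LL)\leq\sum_{j\leq k/2}\dim W_j=\dim H_*(Y^d;\LL).
$$
The last group is spanned by the images of $H_2(Y^6;\LL)^{\otimes(k/2-j)}\otimes H_*(\Po^{3j,1}_3(\C);\F)$, $0\leq j\leq k/2$, under products and stabilization.
\end{lemma}
\begin{proof}
Apply Vassiliev's simplicial resolution \cite{Va} to $Q^d\setminus Y^d$, using the triple roots in the upper half-plane. Its $j$-th stratum is a bundle of open $(j-1)$-simplices over $C_j\times Q^{d-6j}$. By Poincar\'e duality we obtain a spectral sequence converging to $H_*(Y^d;\LL)$. Its $j$-th column is
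$$
H_*(Q^{d-6j};\LL)\otimes W_j\qquad(0\leq j\leq k/2),
$$
and its differentials raise $j$.

By Lemma \ref{lem:Q}, this column is zero for odd $k$, and otherwise lies in degrees $\geq k+j$. So $H_*(Y^d;\LL)$ vanishes below degree $k$, and $H_k(Y^d;\LL)\cong H_k(Q^d;\LL)$. The space $\Omega_d(\R)$ is a connected loop space, so it has no twisted homology. Now (i) follows from Theorem \ref{thm:known}(i) and $(\dagger)$.

The open embedding $Y^{d-6j}\times\mathrm P^{3j}(\C)\to Q^d$ induces a map of these spectral sequences. In the source, the $j$-th column is $H_*(Y^{d-6j};\LL)\otimes W_j$. It is the last column, so it consists of permanent cycles. By what we have just shown, its part $H_{k-2j}(Y^{d-6j};\LL)\otimes W_j$ maps onto the $j$-th column of the target. Hence all the differentials of the target vanish, and its homology is spanned by products. Together with Lemma \ref{lem:Q}, this proves the assertions about $Y^d$.

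Next consider the projection $(p,q)\mapsto p$ of $X_k(\R)$. Its fibre has a factor $\R^2\setminus0$ for each real root of $p$, given by the value of $q$ there. If the root has odd multiplicity, then $p$ has local degree $\pm1$ at it. In that case $\LL$ has monodromy $t^{\pm1}$ on this factor, and the fibre has no twisted cohomology with compact supports. Therefore
$$
H^*_c(X_k(\R);\LL)=H^*_c(X^+;\LL),\qquad X^+=\{(p,q)\in X_k(\R):p\geq0\mbox{ on }\R\}.
$$
For odd $k$ this set is empty. For even $k$, the loops $[(p,q)]:\R\cup\infty\to S^2$ with $(p,q)\in X^+$ all miss $(-1,0,0)$, so $\LL$ is trivial on $X^+$.

Resolve the complement of $X^+$ in $\{p\geq0\}\times\R^{2k}$, using the common roots in the closed upper half-plane. The stratum with $a$ real and $j$ non-real points has as a factor the set of non-negative monic polynomials of degree $k-2a-2j$. If this degree is positive, forgetting the constant term fibres that set into closed half-lines, so its compactly supported cohomology vanishes. The same holds for the ambient set $\{p\geq0\}\times\R^{2k}$. The remaining strata have $a+j=k/2$, and each contributes $\dim W_j$.
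\end{proof}

For the spaces $X_k(\R)$, the analogue of (i) is the subject of \cite{KY4}.

\section{The embedding theorem}\label{sec:embed}

Let $\epsilon=mn(n-1)/2$. Let $\Phi_0$ be the identity if $\epsilon$ is even, and the cluster diffeomorphism of Lemma \ref{lem:twist} if $\epsilon$ is odd. In both cases $\Phi_0(uz,v)=(uz,T_uv)$ with $T_u\in O(2N-2)$. Put
$$
h(x,z)=\Gamma(P(z),T_1q(z)),\qquad x=(P,q).
$$
This vanishes only at the common roots of $P$ and $q$. Our aim is to make the jet $J$ imitate $h$.

\begin{definition}
Given a cluster diffeomorphism $\Phi$ and a cluster gauge $A$, a point $x\in E_j(\K)$ is {\it good} if
$$
\langle J(\Phi(x),z),\ A(x,z)h(x,z)\rangle>0\qquad\mbox{for all }z\in\C .
$$
This condition is $G(\K)$-invariant. It implies that $F(\Phi(x))$ has no common root of multiplicity $\geq n$.
\end{definition}

\begin{lemma}\label{lem:limit}
If $x_\nu$ splits into good pieces, then $x_\nu$ is good for large $\nu$.
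\end{lemma}
\begin{proof}
Suppose that the inequality fails at $(x_\nu,z_\nu)$ along a subsequence. We may assume that $z_\nu$ either converges in one of the frames or is remote. In the first case the inequality fails for a piece. In the second case $A(x_\nu,z_\nu)=1$ for large $\nu$. By Lemma \ref{lem:split}(ii), Remark \ref{rem:chart} and (\ref{eq:Gamma}), both $J(\Phi(x_\nu),z_\nu)/P_\nu(z_\nu)^n$ and $h(x_\nu,z_\nu)/P_\nu(z_\nu)^n$ then tend to $e$. Either case is a contradiction.
\end{proof}

\begin{theorem}\label{thm:good}
There are $\Phi$ and $A$ for which every core point of every space $(\ref{eq:order})$ is good.
\end{theorem}
\begin{proof}
We start with $(\Phi_0,1)$ and go through the list (\ref{eq:order}). Let $E=E_j(\K)$ and $Z=Z_j(\K)$, and assume that the core points of the earlier spaces are good. We shall change $\Phi$ and $A$ by means of Lemma \ref{lem:extend}, which does not affect those spaces.

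A sequence in $Z$ which leaves every compact set has a subsequence which splits into core points of earlier spaces, by Lemma \ref{lem:split}(i). So, by Lemma \ref{lem:limit}, all points of $Z$ outside a compact set are already good.

{\it Step 1: Reduction to a homotopy.}
It suffices to arrange the following.
\begin{enumerate}
\item[$(*)$] The vector $J(\Phi(x),z)$ is non-zero on $Z\times\C$, and there is a homotopy $H_t:Z\times\overline\C\to S^{2N-1}$ from $[Ah]$ to $[J\circ\Phi]$. It is fixed on the circle at infinity and commutes with conjugation if $\K=\R$. Outside a compact subset of $Z$, the points are good and $H$ follows shortest arcs.
\end{enumerate}
Indeed, $\langle H_t,H_1\rangle>0$ then holds for all $t$ outside a compact set $K\subset Z\times\C$. Subdivide $[0,1]$ finely and compose the plane rotations which carry one value of $H$ to the next. This gives $\alpha_t\in SO(2N)$ with $\alpha_0=1$ and $\alpha_tH_0=H_t$, compatibly with conjugation.

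Multiply the time variable by a compactly supported cut-off function, even in $\mathrm{Im}\,z$, which is $1$ on $K$. Extend the result to $E^0\times\C$ with a tubular neighbourhood of $Z$ and a second cut-off. Multiplying $A$ on the left by the gauge of Lemma \ref{lem:extend}(ii) makes all of $Z$ good.

{\it Step 2: The case $j=1$.}
Here $Z=B\times S$ is compact, and on $E$ we may take $\Phi=\Phi_0$ and $A=1$, since earlier changes do not affect $E$. For $x=(uz,v)$ and $w=uz$ we have
$$
J(\Phi(x),z)=\gamma_u(w,v):=D_u\Gamma(w,T_uv),\qquad h(x,z)=\gamma_1(w,v),
$$
where $D_u$ multiplies the coordinate $(l,i)$ by $u^i$. Note that $\det_\C D_u=u^\epsilon$. We may regard $[\gamma_u]$ as a map on the join $S^1*S$, whose restriction to $S^1$ is $w\mapsto w^n[e]$. On $\C^N\setminus0$, the map $\Gamma$ is homotopic to its linear part $L$ through the maps $\Gamma(t\,\cdot)/t$.

Let $\K=\C$. Then $S^1*S=S^{2N-1}$, and the loop $u\mapsto[\gamma_u]$ of self-maps of this sphere is homotopic to the linear loop $D_uL(1\oplus T_u)$. Its class in $\pi_1(O(2N))=\Z/2$ is $\epsilon+\epsilon=0$. The free loop space of $S^{2N-1}$ is $2$-connected. So the loop is also null-homotopic among maps with the given restriction to $S^1$. This is $(*)$.

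Let $\K=\R$. We must show that the two maps $[\gamma_{\pm1}]:S^{N-2}\to\Omega_n(\R)$ are homotopic. Since $\Omega^2S^{2N-1}$ is $(N-1)$-connected, such a map is determined up to homotopy by the degree of the induced self-map of $S^{N-1}$. The two degrees agree, because $D_{-1}$ and $T_{-1}$ both have determinant $(-1)^\epsilon$ on real vectors.

{\it Step 3: The case $j\geq2$.}
Let $\Sigma\subset E^0$ be the set of $x$ for which $J(\Phi(x),\cdot)$ has a zero. By Lemma \ref{lem:root}, the map $x\mapsto(u,u^{-n}F(\Phi(x)))$ identifies $E^0\setminus\Sigma$ with the product of $B$ and the quotient of $\Po^{nj,m}_n(\K)$ by translations. The positive factors $\sigma_P^{-i}$ can be deformed to $1$. Hence Theorem \ref{thm:known}(i) and Lemma \ref{lem:Y}(i) show that
$$
E^0\setminus\Sigma\to B\times\Omega_{nj}(\K),\qquad x\mapsto\big(u,\ u^{-n}[J(\Phi(x),\cdot)]\big),
$$
is $D(j)$-connected on each fibre over $B$. On the other hand,
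$$
\dim Z=\delta(j+N-1)-2,\qquad D(j)-\dim Z=(\delta(N-2)-1)j\geq0 .
$$
So the map $Z\to B\times\Omega_{nj}(\K)$ defined by $u^{-n}[Ah]$ lifts up to homotopy to a map
\begin{equation}\label{eq:psi}
\psi:Z\to E^0\setminus\Sigma
\end{equation}
over $B$. Outside a compact set we may take $\psi$ to be the inclusion, and the homotopy to follow shortest arcs.

We now apply Lemma \ref{lem:disj} with
$$
b=\delta-1,\qquad\mu=\delta(Nj-1),\qquad\kappa=\delta(j+N-2)-1,\qquad c=\delta(N-1).
$$
For both fields, the second inequality in (\ref{eq:range}) reads $(N-2)(j-1)\geq1$, which holds. Extend the resulting isotopy by Lemma \ref{lem:extend}(i), and precompose $\Phi$ with this extension. Then $(*)$ holds.
\end{proof}

By Lemmas \ref{lem:split}(i) and \ref{lem:limit}, there is a $\rho>1$ such that every point with a constant label $v$, $\rho^{-1}\leq|v|\leq\rho$, is good. Put
$$
X^\rho_j(\K)=\{(p,q)\in X_j(\K):\rho^{-1}<|q(z)|<\rho\mbox{ whenever }p(z)=0\}.
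$$

\begin{lemma}\label{lem:flow}
There is a smooth flow on $X_j(\K)$ which preserves $X^\rho_j(\K)$ in positive time and eventually carries each compact set into it. In particular, the inclusion $X^\rho_j(\K)\subset X_j(\K)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Near a point $(p^0,q^0)$, the polynomial $p$ factors according to the distinct roots $\zeta$ of $p^0$. Let $a\in\K[z]/(p)$ be congruent to $\log|q^0(\zeta)|$ modulo the corresponding factor. On a small neighbourhood, $a(z)$ differs from $\log|q(z)|$ by less than $\frac12\log\rho$ at every root $z$ of $p$. Patch these choices with a partition of unity, and put $\dot p=0$ and $\dot q=-aq\bmod p$. The flow multiplies the component of $q$ at each root by a positive number. The function $y=\log|q(z)|$ satisfies $|\dot y+y|<\frac12\log\rho$, and the assertions follow.
\end{proof}

Let $C\subset X^\rho_j(\K)$ be compact. Consider a sequence $(\lambda_\nu p_\nu,q_\nu)$ with $(p_\nu,q_\nu)\in C$, $\lambda_\nu\in\K$ and $|\lambda_\nu|\to\infty$. The frames of Lemma \ref{lem:split}(i) have bounded centres, and their scales tend to $0$. So a subsequence splits into pieces with constant labels of norm in $[\rho^{-1},\rho]$. By Lemma \ref{lem:limit}, $(\lambda p,q)$ is therefore good for all $(p,q)\in C$ once $|\lambda|$ is large. For large $\lambda>0$ we obtain a map
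\begin{equation}\label{eq:theta}
\theta_j:C\to\Po^{nj,m}_n(\K),\qquad\theta_j(p,q)=\lambda^{-n}F(\Phi(\lambda p,q)).
\end{equation}
It is the restriction of a diffeomorphism of $\K^{Nj}$, and its homotopy class does not depend on $\lambda$. By Lemma \ref{lem:flow} it defines a homotopy class of maps on $X_j(\K)$, which we also denote by $\theta_j$.

\begin{theorem}\label{thm:embed}
The pair $(\Phi,A)$ can be chosen so that, for $\lfloor d/n\rfloor=k$, the composite
$$
X_k(\K)\stackrel{\theta_k}{\longrightarrow}\Po^{kn,m}_n(\K)\longrightarrow\Po^{d,m}_n(\K)
$$
of $\theta_k$ with stabilization is a homotopy equivalence.
\end{theorem}
\begin{proof}
Since the points $(\lambda p,q)$ are good, the composite of $\theta_j$ with the jet map is homotopic to $[Ah]$. By Definition \ref{def:local}(ii)(c) it is homotopic to $[h]$. But $h$ is obtained from $(\lambda p,q)$ by composing with a diffeomorphism of $\C^N\setminus0$ which commutes with conjugation. So, up to a homotopy equivalence of the targets, this composite is the jet map of $X_j(\K)$.

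By Theorem \ref{thm:known}(iii), $\theta_j$ is therefore injective on homology over every field. By Theorem \ref{thm:known}(ii) it is bijective. Thus $\theta_j$ is an integral homology equivalence for all $j\leq k$, and so is the composite in the statement. If $(\K,N)\neq(\R,3)$, the spaces are simply connected and we are done.

Now let $(\K,m,n)=(\R,1,3)$. By $(\dagger)$ and Lemma \ref{lem:Y}, it remains to prove surjectivity on $H_*(\ ;\LL)$ for even $k$. We do this in two steps.

{\it Step 1: One can make $\theta_2$ surjective on $H_2(\ ;\Lambda)$.}
Up to translation, a point of $X_2(\R)$ has $p=z^2-a$. The fibres over $a>0$, $a=0$ and $a<0$ are homotopy equivalent to a torus, a circle and $S^3$. Accordingly, $X_2(\R)$ is homotopy equivalent to the union of the following three sets:
\begin{gather*}
T=\{(z^2-1,q):|q(\pm1)|=1\},\qquad\{(z^2-a,v):|a|\leq1,\ v\in S\},\\
\{(z^2+1,q):|q(\sqrt{-1})|=1\}.
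\end{gather*}
The class of $T$ generates $H_2(X_2(\R);\Z)$. The cylinder and a disc in $S^3$ together form a disc $\Delta$ bounded by the diagonal of $T$. Cutting $T$ along the diagonal, we get a cycle $T-(t-1)\Delta$ in the universal cover. Let $\vartheta(t)\in H_2(Y^6;\Lambda)\cong\Lambda$ be its image under $\theta_2$. Since $\theta_2$ is an integral homology equivalence, $\vartheta(1)=\pm1$. Hence $\vartheta\equiv\pm t^i\bmod(t-1)^2$ for some $i$.

Return to the stage $E_2(\R)$ in the proof of Theorem \ref{thm:good}. We may change the lift (\ref{eq:psi}), on a small disc in the component $u=1$ of $Z_2(\R)$, by any element $\alpha\in(t-1)\Lambda\subset\pi_2(Y^6)$. This is allowed because $\alpha$ dies in the loop space $\Omega_6(\R)$.

Modulo frames, the rescaled cylinder passes once over the small disc. The torus and the end of $\Delta$ leave every compact set as $\lambda\to\infty$, so their images are unaffected. Thus $\vartheta$ changes by a unit times $(t-1)\alpha$, and we can arrange that $\vartheta=\pm t^i$. The later stages do not alter $\theta_2$.

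{\it Step 2: The image of $\theta_k$ contains the products.}
Let $j\leq k/2$. Let $(p_a,q_a)$ vary in compact subsets of $k/2-j$ copies of $X^\rho_2(\R)$ and one copy of $X^\rho_j(\C)$, and adjoin the conjugate of the last pair. Write $j_a=\deg p_a$. Fix distinct centres $\zeta_a$, real for the real pairs and conjugate for the other two. For large $\tau$ put
$$
s_a^{-j_a}=\tau\prod_{b\neq a}|\zeta_a-\zeta_b|^{j_b},\qquad g_a(z)=s_az+\zeta_a,\qquad p_\tau=\prod_as_a^{j_a}\,p_a\circ g_a^{-1}.
$$
Let $q_\tau$ be congruent to $q_a\circ g_a^{-1}$ modulo the $a$-th factor. Then $(p_\tau,q_\tau)\in X^\rho_k(\R)$.

As before, Lemma \ref{lem:limit} shows that $x=(\lambda\tau p_\tau,q_\tau)$ is good whenever $\lambda$ and $\tau$ are both large. So the resulting maps $(\lambda\tau)^{-3}F(\Phi(x))$ into $Y^{3k}$ are all homotopic. For fixed $\tau$ and $\lambda\to\infty$, they factor through $\theta_k$.

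For fixed $\lambda$ and $\tau\to\infty$, the point $x$ splits into the pieces $(\lambda u_ap_a,q_a)$, where the $u_a$ are constants of modulus $1$. We have $u_a=1$ for the real pieces, since all their degrees are even. For the complex piece, $u_a$ can be deformed to $1$. As $\Phi$ is a cluster diffeomorphism, the roots of $F(\Phi(x))$ in the frame $g_a$ converge to those of $F(\Phi(\lambda u_ap_a,q_a))$. So these maps are homotopic to the product of $k/2-j$ copies of the real map $\theta_2$ and the complex map $\theta_j$.

By Step 1, Lemma \ref{lem:Q} and Lemma \ref{lem:Y}(iii), the images of these products span $H_*(Y^d;\LL)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We use two theorems of Shiota \cite[Theorems VI.2.1 and VI.2.2]{Sh}. Every affine Nash manifold $M$, for example an open semi-algebraic subset of a Euclidean space, is Nash diffeomorphic to the interior of a compact Nash manifold with boundary $\overline M$. Two such interiors are Nash diffeomorphic if and only if the compact manifolds are diffeomorphic.

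\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
$$
M_1=\Po^{k,N}_1(\K)\times\mathrm P^{d-kn}(\K)^m,\qquad M_2=\Po^{d,m}_n(\K).
$$
The assertion is trivial if $n=1$ or $k=0$. If $d=n$, the map $F$ itself is an isomorphism $M_1\to M_2$, because $\Gamma^{-1}(0)=0$. So assume that $n\geq2$ and $d>n$.

The real translations and positive dilations of $z$ act freely on both spaces. Centring the roots and rescaling gives $M_i\cong M_i'\times\R^2$, where $M_i'$ is a connected non-compact Nash manifold. By van Kampen's theorem, the boundary of $\overline{M_i'}\times D^2$ is connected and has the same fundamental group as $M_i$. This is a property of the end of $M_i$. Hence $\partial\overline M_i$ is connected and
\begin{equation}\label{eq:pi1}
\pi_1(\partial\overline M_i)\cong\pi_1(\overline M_i).
\end{equation}

Push $\overline M_1$ into its interior along a collar, and then into $X^\rho_k(\K)\times\mathrm P^{d-kn}(\K)^m$ by Lemma \ref{lem:flow}. Apply the map (\ref{eq:theta}) to the first factor, and follow it by
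$$
((f_l),(r_l))\mapsto(f_l(z)\,r_l(z-R))_l
$$
with $R$ large. On the compact set in question the last map is a smooth embedding, because the roots of the two factors lie in disjoint regions. It takes values in $M_2$ because $d-kn<n$, and it represents stabilization. We obtain a smooth embedding $\overline M_1\subset M_2$ of codimension $0$. By Theorem \ref{thm:embed} it is a homotopy equivalence.

Let $W=\overline M_2\setminus\mathrm{int}\,\overline M_1$. By (\ref{eq:pi1}) and van Kampen's theorem, $W$ and both of its boundary components have the fundamental group $\pi$ of $M_2$. Excision gives $H_*(W,\partial\overline M_1;\Z\pi)=0$, and Poincar\'e duality gives the same for $\partial\overline M_2$. Thus $W$ is an $h$-cobordism. The group $\pi$ is trivial or infinite cyclic, so its Whitehead group vanishes. If $\dim M_2\geq6$, the $s$-cobordism theorem (see \cite{Mi}) shows that $\overline M_1$ and $\overline M_2$ are diffeomorphic. Hence $M_1$ and $M_2$ are Nash diffeomorphic.

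There remain the cases $\K=\R$, $m=1$ and $(d,n)=(4,3)$, $(5,4)$, $(5,3)$. Here we may take $M_1'=S^{n-2}\times\R^{d-n}$, and $M_2'$ is the complement of the discriminant in the unit sphere $S^{d-2}$ of centred polynomials. In the first two cases the discriminant meets this sphere in two points, so $M_2'\cong S^{n-2}\times\R$. In the third it meets $S^3$ in a tame knot, whose group is $\Z$ by Theorem \ref{thm:known}(i). By Dehn's lemma, $\overline{M_2'}$ is a solid torus. In all three cases $M_1'\cong M_2'$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Since $m(d-kn)=dm-kN$, Theorem \ref{thm:main} shows that the listed invariants suffice. Conversely, by Theorem \ref{thm:known}(i), the first non-zero reduced homology group lies in degree $\delta(N-1)-1$, which determines $N$. The rank of the mod $2$ homology then determines $k$, by Theorem \ref{thm:known}(ii). Finally, the dimension determines $dm$.
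\end{proof}

\end{document}
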